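\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\U{{\mathcal U}}
\def\cO{{\mathcal O}}
\def\eps{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\eqasdim}{eq-asdim}

\title{Warped cones, rigidity, and dimension: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sawicki's theorem that a continuous map inducing a quasi-isometry of warped cones conjugates the two actions, up to a finite kernel and a finite index. The full statement follows from one elementary lemma on the distance from a point to a closed set.

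We also reprove the two dimension theorems of the same paper: the formula for the asymptotic dimension of a warped cone and the bound on the amenability dimension of a free action. Here we compose maps that take few values on small sets. This replaces the union and Hurewicz theorems, two changes of metric, and an unpublished result of Wu and Zacharias.
\end{abstract}
\maketitle

\section{Introduction}

Roe \cite{Roe} attached to an action of a finitely generated group $\Gamma$ on a compact metric space $Y$ a family of metric spaces, the \emph{warped cone} $\cO_\Gamma Y$. Its members are magnified copies of $Y$ in which applying a generator costs at most $1$. Sawicki \cite{S} studied what the large-scale geometry of this family remembers about the action. The aim of this note is to simplify his proofs.

\subsection*{Results}
The leading result of \cite{S} is the following rigidity theorem \cite[Theorem 4.1]{S}. We quote its simplest case here. The general case, in which $f$ is only continuous, is stated and proved as Theorem~\ref{rigidity}.

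\begin{thmx}[Sawicki]\label{A}
Let $\Gamma\acts Y$ and $\Delta\acts X$ be free actions on compact connected metric spaces. A homeomorphism $f\colon Y\to X$ that induces a quasi-isometry of the warped cones is equivariant with respect to an isomorphism $\Gamma\to\Delta$.
\end{thmx}

The proof in \cite{S} contains three separate limiting arguments. A formula for limits of distances, imported from \cite{S2}, produces a cocycle. A subsequence argument shows that the cocycle has coarsely dense image. A variant of the first argument, which is only indicated, shows that the translates of $f(Y)$ fill $X$. We use a single statement about closed sets, Lemma~\ref{closed}, and apply it once to each inequality in the definition of a quasi-isometry. It shows at once that \emph{finitely many} translates of $f(Y)$ fill $X$. The index is then just the number of components, and the coarse density step disappears. The idea of letting the level tend to infinity and the use of connectedness are Sawicki's. We know of no other earlier proof; the later rigidity theorems in \cite{FNvL,Das} concern isometric actions under different hypotheses.

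The second half of \cite{S} leads to two results on dimension \cite[Theorems 7.1 and 8.7]{S}, which we prove by a different method (Theorems~\ref{cone} and~\ref{eq}).

\begin{thmx}[Sawicki]\label{B}
For a free isometric action on a closed Riemannian $m$-manifold $M$, the dimension $\asdim\cO_\Gamma M$ is infinite or equal to $\asdim(\Gamma\times\Z^m)$.
\end{thmx}

\begin{thmx}[Sawicki]\label{C}
For a free action on a compact metrisable space $Y$, the dimension $\eqasdim(\Gamma\acts Y)$ is infinite or at most $\asdim\Gamma+\dim Y$.
\end{thmx}

Dichotomies of this kind go back to Yamauchi \cite{Yam}; see \cite{DT,CJMST,Bon,Pil} for other versions. As in those works, we cut the space into finitely many families of pieces and treat each family at its own scale. In \cite{S} the pieces are reassembled by the finite union theorem \cite{BD}. Theorem~\ref{C} further relies there on a Hurewicz theorem \cite{BDLM}, the covering constructed in \cite{SW}, the Nagata--Assouad metrisation theorem, a second change of metric making the action Lipschitz, and an unpublished theorem of Wu and Zacharias. We invoke none of these. We encode covers by maps and compose the maps: once the image of a set has at most $k+1$ points, no further map can increase that number. The resulting proof of Theorem~\ref{C} does not involve warped cones.

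Encoding a partition by a choice of representatives is a familiar device, used for instance in \cite{Wang}, and such choices are composed in \cite{GHZ} to prove hyperfiniteness. The remaining results of \cite{S} (stable quasi-isometry, piecewise properties, and the examples) are not treated here.

\section{Definitions}

Every group comes with a finite symmetric generating set and the left-invariant word metric $|h^{-1}g|$. We write $B_r=\{\gamma\in\Gamma: |\gamma|\le r\}$, and $B(z,r)$ denotes a closed ball. The spaces acted upon are non-empty, and all actions are by homeomorphisms.

\begin{defi}[Roe \cite{Roe}]
Let $\Gamma$ act on a compact metric space $(Y,d)$. For $t>0$, let $d_t$ be the largest metric on $Y$ such that $d_t\le td$ and $d_t(y,sy)\le1$ for all $y\in Y$ and all generators $s$. The \emph{warped cone} $\cO_\Gamma Y$ is the family of \emph{levels} $(Y,d_t)$, $t>0$. The family of spaces $(Y,td)$ is denoted by $\cO Y$.
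\end{defi}

A \emph{chain} from $y$ to $y'$ is a sequence $x_0,y_0,\dots,x_l,y_l$ with $x_0=y$, $y_l=y'$, and $x_i=s_iy_{i-1}$ for some generators $s_1,\dots,s_l$. Its \emph{cost} is $l+t\sum_i d(x_i,y_i)$. The distance $d_t(y,y')$ is the infimum of these costs. Indeed, the infimum is a metric obeying both constraints, and by the triangle inequality it dominates every such metric.

\begin{defi}\label{induces}
A map $f\colon Y\to X$ \emph{induces a quasi-isometry} $\cO_\Gamma Y\to\cO_\Delta X$ if there are $C\ge1$, $A\ge0$, and a set of pairs $(t,\tau)$, in which every positive number occurs both as $t$ and as $\tau$, such that for these pairs and all $y,y'\in Y$, $x\in X$,
\[
C^{-1}d_t(y,y')-A\le d_\tau(f(y),f(y'))\le Cd_t(y,y')+A,\qquad d_\tau(x,f(Y))\le A.
\]
\end{defi}

This is \cite[Definition 2.2]{S} in the case when all the maps between levels equal $f$.

\section{Rigidity of induced quasi-isometries}

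Here is the full form of Theorem~\ref{A}.

\begin{thm}[{\cite[Theorem 4.1]{S}}]\label{rigidity}
Let $\Gamma\acts Y$ and $\Delta\acts X$ be actions on compact metric spaces. Assume that $Y$ is connected, the first action has a free orbit, and the second action is free. Suppose that a continuous map $f\colon Y\to X$ induces a quasi-isometry of the warped cones. Put $K=f(Y)$ and let $\Delta'\le\Delta$ be the stabiliser of $K$. Then:
\begin{itemize}
\item $[\Delta:\Delta']<\infty$, and there is an epimorphism $\varphi\colon\Gamma\to\Delta'$ with finite kernel~$F$;
\item $f$ descends to a homeomorphism $Y/F\to K$, which conjugates $\Gamma/F\acts Y/F$ to $\Delta'\acts K$;
\item $X$ has exactly $[\Delta:\Delta']$ connected components, namely the translates of $K$.
\end{itemize}
If $f$ is a homeomorphism, then $\varphi$ is an isomorphism onto $\Delta$ and $f$ conjugates the two actions.
\end{thm}

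The only fact about warped metrics that we need holds for every action.

\begin{lem}\label{closed}
Let $E\subseteq Y$ be closed. If $d_t(y,E)\le r$ for all $t>0$, then $\gamma y\in E$ for some $\gamma\in B_r$.
\end{lem}

\begin{proof}
For each $t$ choose a chain of cost less than $\lfloor r\rfloor+1$ from $y$ to some $y'\in E$. It has $l\le r$ and $d(x_i,y_i)<(r+1)/t$. The elements $\gamma_i=s_l\cdots s_{i+1}\in B_r$, with $\gamma_l=e$, satisfy $\gamma_{i-1}y_{i-1}=\gamma_ix_i$. Hence
\begin{equation}\label{telescope}
d(\gamma_0y,y')\le\sum_{i=0}^l d(\gamma_ix_i,\gamma_iy_i).
\end{equation}
The finitely many maps in $B_r$ are uniformly continuous, so the sum tends to $0$ as $t\to\infty$. Thus the finite set $B_ry$ is at distance $0$ from the closed set $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
By Definition~\ref{induces}, for all $\tau$ we have $d_\tau(f(y),f(\gamma y))\le C|\gamma|+A$ and $d_\tau(x,K)\le A$. Likewise, if $f(y')=\delta f(y)$, then $d_t(y,y')\le C(|\delta|+A)$ for all $t$. Lemma~\ref{closed}, applied to the closed sets $\{f(\gamma y)\}$, $K$, and $\{y'\}$, gives:
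\begin{itemize}
\item[(a)] for all $\gamma$ and $y$, there is $\delta$ with $|\delta|\le C|\gamma|+A$ and $f(\gamma y)=\delta f(y)$;
\item[(b)] finitely many translates of $K$ cover $X$;
\item[(c)] if $f(y')=\delta f(y)$, then $y'=\gamma y$ for some $\gamma$ with $|\gamma|\le C(|\delta|+A)$.
\end{itemize}

Fix $\gamma$. The closed sets $\{y: f(\gamma y)=\delta f(y)\}$, $\delta\in\Delta$, are disjoint because $\Delta$ acts freely, and finitely many of them cover $Y$ by (a). As $Y$ is connected, one of them is all of $Y$. So there is a unique $\varphi(\gamma)\in\Delta$ with $f\circ\gamma=\varphi(\gamma)\circ f$, and uniqueness makes $\varphi$ a homomorphism. Let $F=\ker\varphi$. By (c) and freeness,
\begin{equation}\label{fibres}
f(y')=\delta f(y)\iff y'=\gamma y\text{ and }\delta=\varphi(\gamma)\text{ for some }\gamma\in\Gamma.
\end{equation}

For $\delta=e$, this says that the fibres of $f$ are the $F$-orbits. So $f$ descends to an equivariant continuous bijection $Y/F\to K$, which is a homeomorphism by compactness. The fibres are finite by (c), and $F$ acts freely on one of them, so $F$ is finite.

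For general $\delta$, \eqref{fibres} shows that $\delta K=K$ if $\delta\in\varphi(\Gamma)$, and $\delta K\cap K=\emptyset$ otherwise. Thus $\Delta'=\varphi(\Gamma)$, and the $[\Delta:\Delta']$ translates of $K$ are pairwise disjoint. By (b), they are finite in number and cover $X$. Being closed and connected, they are the components of $X$.

If $f$ is bijective, then $K=X$ and the fibres are points, so $\Delta'=\Delta$ and $F=\{e\}$.
\end{proof}

\begin{rem}
Each of (a), (b), (c) involves a limit in only one of the two cones, so we never have to check that $t$ and $\tau$ tend to infinity together. The linearity of the bounds plays no role either. Hence the proof also covers coarse equivalences, for which the theorem is noted to hold in \cite{S}.
\end{rem}

\section{Composing maps and the dimension of warped cones}

Recall that the \emph{$R$-components} of a subset of a metric space are the classes of the equivalence relation on it generated by being at distance less than $R$. A family of metric spaces has \emph{asymptotic dimension} at most $k$ if, for every $R$, each member is a union of $k+1$ sets (\emph{colours}) whose $R$-components have diameter bounded in terms of $R$ alone. The full form of Theorem~\ref{B} has two cases.

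\begin{thm}[{\cite[Theorem 7.1]{S}}]\label{cone}
Let $\Gamma\acts Y$ be a free action on a compact metric space with $\asdim\cO_\Gamma Y<\infty$.
\begin{itemize}
\item[(i)] If $Y$ is a closed Riemannian $m$-manifold and the action is isometric, then $\asdim\cO_\Gamma Y=\asdim(\Gamma\times\Z^m)$.
\item[(ii)] If $\asdim\cO Y=0$ (for example, if $Y$ is ultrametric) and the action is Lipschitz, then $\asdim\cO_\Gamma Y=\asdim\Gamma$.
\end{itemize}
\end{thm}

\begin{defi}
A \emph{$(k,r,b)$-collapse} of a subset $U$ of a metric space $Z$ is a map $U\to Z$ that moves every point by at most $b$ and takes at most $k+1$ values on every subset of $U$ of diameter less than $r$. No continuity is required.
\end{defi}

Collapses pull back along bi-Lipschitz embeddings, with a controlled change of $r$ and $b$: compose the embedding with the collapse, and send each fibre of the composite to one of its own points.

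We pass from collapses to colours by a known pigeonhole argument (see \cite[Section 3]{CJMST} and \cite[Lemma 2.2]{Wang}). We state it for two maps at once, so that it will also handle products in Section~\ref{dynamics}.

\begin{lem}\label{plateau}
Let $Z$ be a metric space, with infinite distances allowed, and let $k=n+m$. Suppose that maps $\lambda$ and $\mu$ on $Z$ take at most $n+1$ and $m+1$ values, respectively, on each ball of radius $2k+2$. For $0\le j\le k$ put
\[
\Lambda_j(z)=\bigl(\lambda(B(z,2j+1)),\,\mu(B(z,2j+1))\bigr).
\]
Then for each $z$ there is $j(z)$ such that $\Lambda_{j(z)}$ is constant on $B(z,1)$. Moreover, the map $\ell(z)=\Lambda_{j(z)}(z)$ takes at most $k+1$ values on each unit ball.
\end{lem}

\begin{proof}
The $k+2$ numbers $|\lambda(B(z,2j))|+|\mu(B(z,2j))|$, $0\le j\le k+1$, are non-decreasing and lie in $\{2,\dots,k+2\}$. So for some $j=j(z)$ neither image grows between $B(z,2j)$ and $B(z,2j+2)$. For $z'\in B(z,1)$, the ball $B(z',2j+1)$ lies between these two balls, which proves the first claim. For the second, note that $z'\in B(z,1)$ implies $\ell(z')=\Lambda_{j(z')}(z)\in\{\Lambda_0(z),\dots,\Lambda_k(z)\}$.
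\end{proof}

\begin{lem}\label{equivalent}
A family has asymptotic dimension at most $k$ if and only if for every $r$ there is $b$ such that each member has a $(k,r,b)$-collapse.
\end{lem}

\begin{proof}
Given the colours, make them disjoint and send each $r$-component to one of its points. Conversely, given $R$, let $\lambda$ be a $(k,(4k+5)R,b)$-collapse. Apply Lemma~\ref{plateau} with the metric divided by $R$, with $m=0$, and with $\mu$ constant. Give $z$ the colour $j(z)$. On an $R$-component of colour $j$ the map $\Lambda_j$ is constant, so the component has diameter at most $2b+(2k+1)R$.
\end{proof}

The next proposition is a form of Yamauchi's theorem \cite{Yam} (compare \cite[Theorem 6.10]{S}), now proved by composition.

\begin{prop}\label{compose}
Let $\asdim\cO_\Gamma Y=N<\infty$. Suppose there is a function $b$ with the following property: for every $D$ and all sufficiently large $t$, each subset of $(Y,d_t)$ of diameter less than $D$ has a $(k,r,b(r))$-collapse for every $r$. Then $\asdim\cO_\Gamma Y\le k$.
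\end{prop}

\begin{proof}
Given $r_0$, put $r_{j+1}=r_j+2b(r_j)$ and $\rho=r_N$. Colour each level with $N+1$ colours having uniformly bounded $(2\rho+1)$-components. Let $\U_j$ consist of the closed $\rho$-neighbourhoods of the components of colour $j$. Each $\U_j$ is a disjoint family, all these sets have diameter less than some $D$ independent of $t$, and every $\rho$-ball lies in one of them.

For large $t$, let $p_j\colon Y\to Y$ be a $(k,r_j,b(r_j))$-collapse on each member of $\U_j$ and the identity elsewhere. The map $p=p_N\circ\dots\circ p_0$ moves points by at most $\sum_j b(r_j)$. Let $E$ have diameter less than $r_0$, take $z\in E$, and choose $j$ and $U\in\U_j$ with $B(z,\rho)\subseteq U$. The set $p_{j-1}\circ\dots\circ p_0(E)$ has diameter less than $r_j$ and lies in $B(z,r_j)\subseteq U$. So $p_j$ sends it to at most $k+1$ points, and therefore $|p(E)|\le k+1$.

The remaining levels have uniformly bounded diameter, and on them we use constant maps. Lemma~\ref{equivalent} completes the proof.
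\end{proof}

It remains to describe bounded subsets of high levels. Let the generators be $L$-Lipschitz, with $L\ge1$. Applying \eqref{telescope} to a chain of cost less than $r$, we get
\begin{equation}\label{lipschitz}
d_t(y,y')<r\implies |\gamma|+L^{-r}\,t\,d(\gamma y,y')<r\ \text{ for some }\gamma\in\Gamma.
\end{equation}
For $D,t>0$ and $o\in Y$, put
\[
P=B_D\times\{x\in Y: t\,d(x,o)\le DL^D\},\qquad \pi(g,x)=g^{-1}x.
\]
By \eqref{lipschitz}, $\pi(P)$ contains every $y$ with $d_t(y,o)<D$. The next lemma is a version of the local product structure found in \cite{SW} and \cite{dLV}.

\begin{lem}\label{chart}
Let the action be free. For every $D$, all sufficiently large $t$, and every $o$, any $(g,x),(h,x')\in P$ and $r>0$ satisfy
\[
d_t(g^{-1}x,h^{-1}x')<r\implies |h^{-1}g|+L^{-r}\,t\,d(h^{-1}x,h^{-1}x')<r.
\]
In particular, $\pi$ is injective on $P$.
\end{lem}

\begin{proof}
The diameter of $\pi(P)$ is less than $D'=2D+2DL^D+1$, so we may assume $r\le D'$. Let $\gamma$ be given by \eqref{lipschitz} for the points $g^{-1}x$ and $h^{-1}x'$. The element $h\gamma g^{-1}$ lies in $B_{2D+D'}$ and moves $x$ by at most $(D'L^{D+D'}+2DL^D)/t$ in the metric $d$. By freeness and compactness, the non-trivial elements of $B_{2D+D'}$ move every point by at least a fixed positive amount. So $\gamma=h^{-1}g$ once $t$ is large.
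\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Let $H=\Gamma\times\Z^m$ in case (i) and $H=\Gamma$ in case (ii), and put $k=\asdim H$. For the upper bound we may assume $k<\infty$. By Proposition~\ref{compose}, it suffices to construct $(k,r,b(r))$-collapses of $\pi(P)$ for large $t$, with $b$ independent of $D$, $t$, and $o$.

In case (i) we have $L=1$, and Lemma~\ref{chart} gives
\[
d_t(g^{-1}x,h^{-1}x')=|h^{-1}g|+t\,d(x,x')
\]
on $P$, the inequality $\le$ being trivial. For large $t$, the exponential map at $o$ therefore makes $\pi(P)$ $2$-bi-Lipschitz equivalent to $B_D\times B(0,D)\subseteq\Gamma\times\R^m$. As $\asdim(\Gamma\times\R^m)=k$, we can pull back the collapses of $\Gamma\times\R^m$.

In case (ii), take a $(k,r,b_1)$-collapse $p$ of $\Gamma$ and a $(0,rL^{r+b_1}+1,b_2)$-collapse $q$ of $(Y,td)$, with $b_1$ and $b_2$ depending only on $r$. The map
\[
\pi(g,x)\mapsto q\bigl(p(g)^{-1}x\bigr)
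\]
moves points by at most $b_1+b_2$. Consider a subset of $\pi(P)$ of diameter less than $r$. By Lemma~\ref{chart}, $p(g)$ takes at most $k+1$ values $a$ on it. For each $a$, the corresponding points $a^{-1}x$ form a set of $td$-diameter at most $rL^{r+b_1}$, and $q$ sends this set to one point. So the map is a $(k,r,b_1+b_2)$-collapse.

For the lower bound, note that every ball in $H$ embeds $2$-bi-Lipschitz into some level. In case (i) we have just seen this, and in case (ii) the map $g\mapsto g^{-1}o$ is isometric on $B_D$ by Lemma~\ref{chart}. So for $N=\asdim\cO_\Gamma Y$ and any $r$, all balls in $H$ have $(N,r,b)$-collapses with a common $b$. Each point has finitely many possible images. Along a suitable sequence of balls exhausting $H$, these maps therefore converge pointwise to an $(N,r,b)$-collapse of $H$. Hence $k\le N$.
\end{proof}

\section{Application to amenability dimension}\label{dynamics}

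In this section $\Gamma$ acts diagonally on $Z=\Gamma\times Y$.

\begin{defi}
A free action $\Gamma\acts Y$ has \emph{equivariant asymptotic dimension} (or \emph{amenability dimension}) at most $N$ if for every $R$ there is a $\Gamma$-invariant open cover $\U$ of $Z$, of multiplicity at most $N+1$, such that every set $gB_R\times\{y\}$ lies in a member of $\U$, and $gU\cap U=\emptyset$ whenever $U\in\U$ and $g\ne e$.
\end{defi}

\begin{thm}[{\cite[Theorem 8.7]{S}}]\label{eq}
Let $\Gamma\acts Y$ be a free action on a compact metrisable space with $\eqasdim(\Gamma\acts Y)<\infty$. Then $\eqasdim(\Gamma\acts Y)\le\asdim\Gamma+\dim Y$.
\end{thm}

The finiteness hypothesis holds whenever $\Gamma$ is virtually nilpotent and $\dim Y<\infty$, by a theorem of Bartels \cite[Corollary 1.10]{Bar}. The statement in \cite{S} also records lower bounds, which are quoted there from \cite{GWY}.

Write $N=\eqasdim(\Gamma\acts Y)$, $n=\asdim\Gamma$, $m=\dim Y$, and $k=n+m$; we may assume $k<\infty$. Fix any compatible metric $d$ on $Y$, and define \emph{boxes}
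\[
Q_y(r,\eps)=B_r\times\{x\in Y: d(x,y)<\eps\}.
\]
We shall repeat the proof of Proposition~\ref{compose} with boxes in place of balls. The two sides of a box can be chosen independently, which is why no special metric is needed. Our first lemma provides the analogue of the families $\U_j$.

\begin{lem}\label{frames}
For every $\rho\ge1$ there are $\eps>0$ and equivariant maps $c_0,\dots,c_N\colon Z\to\Gamma$, each taking finitely many values on $B_\rho\times Y$, such that on every box $Q_y(\rho,\eps)$ one of them is constant.
\end{lem}

\begin{proof}
Take a cover $\U$ as in the definition, for $R=(2N+2)\rho$. By compactness there are $\eta>0$ and a finite subfamily of $\U$ such that each $Q_y(R,\eta)$ lies in a member $\lambda(e,y)$ of this subfamily. Extend $\lambda$ to an equivariant map $Z\to\U$.

Give $Z$ the invariant graph metric in which $(g,gy)$ is joined to every point of $gQ_y(\rho,\eps)$, for all $g$ and $y$. A path of length at most $2N+2$ from $(e,y)$ stays in $B_R\times Y$. By uniform continuity of the maps in $B_R$, we can choose $\eps$ so small that it always stays in $Q_y(R,\eta)$. Then $B(z,2N+2)\subseteq\lambda(z)$ for every $z$. Consequently all values of $\lambda$ on $B(z,2N+2)$ contain $z$, and there are at most $N+1$ of them.

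By Lemma~\ref{plateau} with $\mu$ constant, one of the equivariant maps $\Lambda_j(z)=\lambda(B(z,2j+1))$, $0\le j\le N$, is constant on any given unit ball, and hence on any given $Q_y(\rho,\eps)$. They take finitely many values on $B_\rho\times Y$, because $\lambda$ does so on $B_{\rho+R}\times Y$. Their values lie in the set $\Sigma$ of non-empty subfamilies of $\U$ having a common point. Since $gU\cap U=\emptyset$ for $g\neq e$, the group acts freely on $\Sigma$. So there is an equivariant map $\kappa\colon\Sigma\to\Gamma$, and we put $c_j=\kappa\circ\Lambda_j$.
\end{proof}

The second lemma provides the collapses. They need not be equivariant.

\begin{lem}\label{product}
For every $r\ge1$ there is $b(r)$ with the following property. For every $\eps>0$ and every finite $G\subseteq\Gamma$, there are $\eps'\in(0,\eps]$ and $q\colon Z\to Z$ such that each map $gqg^{-1}$, $g\in G$, changes the first coordinate by at most $b(r)$, changes the second by at most $\eps$, and takes at most $k+1$ values on every box $Q_y(r,\eps')$.
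\end{lem}

\begin{proof}
Let $\lambda$ be an $(n,(4k+5)r,b_1)$-collapse of $\Gamma$. For $\theta>0$, take a finite closed cover of $Y$ of multiplicity at most $m+1$ by sets of diameter at most $\theta$, and let $\mu(y)$ be a member containing $y$. Every point has a neighbourhood meeting at most $m+1$ members. So for some $\eta\in(0,\theta]$ the same is true of all balls of radius $(2k+2)\eta$.

Regard $\lambda$ and $\mu$ as maps on $Z$ with the metric $\max(|h^{-1}g|/r,\,d(y,y')/\eta)$, and let $\ell$ be given by Lemma~\ref{plateau}. Let $q$ send each fibre of $\ell$ to one of its points, so that $q$ takes at most $k+1$ values on each unit ball. If $\ell(z')=\ell(z)$, then the values $\lambda(z')$ and $\mu(z')$ are attained on $B(z,2k+1)$. Hence $q$ changes the first coordinate by at most $b(r)=2b_1+(2k+1)r$, and the second by at most $(2k+2)\theta$.

The elements of $G\cup G^{-1}$ are isometric on $\Gamma$ and uniformly continuous on $Y$. Choosing $\theta$ small therefore gives the required bounds for $gqg^{-1}$. Finally, choose $\eps'$ so small that every $g^{-1}Q_y(r,\eps')$ with $g\in G$ lies in a unit ball.
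\end{proof}

\begin{proof}[Proof of Theorem~\ref{eq}]
Given $R\ge1$, put $r_0=R$, $r_{j+1}=r_j+b(r_j)$, and $\rho=r_{N+1}$. Lemma~\ref{frames} gives a number $\eps_{N+1}>0$ and maps $c_j$. Let $G$ be the finite set of their values on $B_\rho\times Y$. For $j=N,\dots,0$ in turn, apply Lemma~\ref{product} to $r_j$, $\eps_{j+1}/2$, and $G$, obtaining a number $\eps_j\le\eps_{j+1}/2$ and a map $q_j$. The maps
\[
p_j(z)=c_j(z)\,q_j\bigl(c_j(z)^{-1}z\bigr),\qquad p=p_N\circ\dots\circ p_0
\]
are equivariant. For a fixed $y$, the boxes $Q^j=Q_y(r_j,\eps_j)$ increase with $j$, and $p_j(Q^j)\subseteq Q^{j+1}$. Some $c_j$ is constant on $Q^{N+1}$, and for this $j$ we have $|p_j(Q^j)|\le k+1$. Hence
\begin{equation}\label{few}
p(Q_y(R,\eps_0))\text{ consists of at most $k+1$ points of }Q_y(\rho,\eps_{N+1}).
\end{equation}

We obtain the cover by thickening the fibres of $p$. Choose $\eta>0$ such that $d(x,y)<\eta$ implies $d(gx,gy)<\eps_0$ for all $g\in B_R$. For $w\in Z$ put
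\[
W_w=\bigcup\{gQ_y(R,\eta): p(g,gy)=w\}.
\]
These sets are open, $hW_w=W_{hw}$, and $gB_R\times\{x\}\subseteq W_{p(g,x)}$. By invariance, the two remaining conditions need only be checked at points $(e,x)$. If $(e,x)\in gQ_y(R,\eta)$, then $(g,gy)\in Q_x(R,\eps_0)$. So $(e,x)\in W_w$ forces $w\in p(Q_x(R,\eps_0))$, and by \eqref{few} the multiplicity is at most $k+1$. If $(e,x)\in W_w\cap W_{hw}$, then $w$ and $hw$ both lie in $Q_x(\rho,\eps_{N+1})$. Thus $c_j(w)=c_j(hw)=hc_j(w)$ for some $j$, and $h=e$.
\end{proof}

\end{document}
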